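\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{Maps related to polar spaces preserving a relation of arbitrary arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
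Let $X$ be the point set of a polar space $\Delta$ of rank at least $12$ over an infinite skew field, and let $G$ be its little projective group. We prove that a permutation group of $X$ containing $G$ either consists of automorphisms of $\Delta$ or is $n$-transitive for all $n$. The only exception occurs when $\Delta$ is symplectic and the group consists of collineations of the ambient projective space. Apart from this exception, every nontrivial $G$-invariant relation on $X$, of any arity, therefore characterises $\Delta$, and $\Aut(\Delta)$ is a maximal closed subgroup of $\Sym(X)$. This extends the theorem of Bogomolov and Rovinsky on projective spaces to the orthogonal, unitary and symplectic groups of large Witt index. We also show that the analogous statement is false in rank $2$, and for maximal singular subspaces in every rank: over a number field, the action of $\PSp_{2r}$ on Lagrangian subspaces has, for every $m\geq3$, a closed overgroup which is $m$-transitive but not $(m+1)$-transitive.
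\end{abstract}

\section{Introduction}
Let $\Delta$ be a polar space and let $\Omega$ be the set of its singular subspaces of a given type. Since the work of Chow \cite{Chow}, many theorems have stated that a permutation of $\Omega$ which preserves one particular relation comes from an automorphism of $\Delta$. Kasikova \& Van Maldeghem \cite{KVM} do this for opposition. De Schepper \& Van Maldeghem \cite{DSVM} treat a single Weyl distance or an incidence condition, and the case they set aside is taken up by De Schepper \& Pasini \cite{DSP}. Busch \& Van Maldeghem \cite{BVM} study opposition in buildings of exceptional type. All these relations are binary, and the proofs use their specific form.

For finite polar spaces these theorems have a common explanation, which is pointed out in \cite{DSVM}. By Liebeck, Praeger \& Saxl \cite{LPS}, there is, with known exceptions, no group between the automorphism group of the geometry and the alternating or symmetric group on $\Omega$. So it does not matter which relation is preserved, as long as it is nontrivial. It is natural to ask whether this explanation remains valid over infinite fields. There the automorphism groups of relations are the \emph{closed} subgroups of the symmetric group, and the question becomes: what are the closed overgroups of a classical group?

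The answer is known for the points of a projective space of dimension at least $2$. Bogomolov \& Rovinsky \cite{BR} prove that, over an infinite field, a permutation group containing $\mathrm{PGL}(V)$ and a non-collineation is $n$-transitive for all $n$; the finite case is due to Kantor \& McDonough \cite{KM}. Kaplan \& Simon \cite{KS} obtain this independently over $\mathbb{Q}$, together with an affine version, and thereby answer a question of Bodirsky \& Macpherson \cite{BM} on countable maximal closed groups. Bodor, Kalina \& Szab\'o \cite{BKS} treat the symplectic group of countably infinite dimension over $\mathbb{F}_2$. The proofs in \cite{BR,KS} rest on the fact that the pointwise stabiliser of a subspace is transitive on its complement. In a polar space over an infinite field this fails badly: the pointwise stabiliser of a line already has infinitely many orbits off that line. We know of no earlier result on this question for such polar spaces.

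In the present paper we answer the question for the points of all polar spaces of rank at least $12$ over infinite skew fields, in every characteristic and in finite or infinite dimension. The answer is the same as in the finite case. It covers every invariant relation, whatever its arity, including those that depend in an arbitrary way on cross-ratios or other numerical invariants. We then show that the finite theorem does \emph{not} carry over to all types of subspaces: it fails for the maximal singular subspaces of symplectic polar spaces over number fields. The ranks $3,\ldots,11$ and the intermediate types of subspaces are not settled here. Section~\ref{statements} contains the precise statements.

\section{Preliminaries}
All dimensions are vector space dimensions. A point and a vector spanning it are often denoted by the same letter.

\subsection{Polar spaces and their groups}
\textbf{Forms} $-$ Let $\K$ be an infinite skew field, $\sigma$ an anti-automorphism with $\sigma^2=1$, and $\epsilon=\pm1$. Let $\Lambda$ be an additive subgroup of $\K$ such that $a^\sigma\Lambda a\subseteq\Lambda$ for all $a\in\K$ and
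\[\{t-\epsilon t^\sigma\mid t\in\K\}\subseteq\Lambda\subseteq\{t\in\K\mid t+\epsilon t^\sigma=0\}.\]
Let $V$ be a right vector space over $\K$ with a sesquilinear form $\gamma$ ($\sigma$-linear in the first argument). Put
\[f(u,v)=\gamma(u,v)+\epsilon\gamma(v,u)^\sigma,\qquad q(v)=\gamma(v,v)+\Lambda,\]
so that $q(u+v)=q(u)+q(v)+f(u,v)$. We assume that $f$ is nondegenerate. A nonzero vector $v$ is \emph{singular} if $q(v)=0$. The polar space $\Delta$ has as its point set $X$ the $1$-spaces spanned by singular vectors, and two points are collinear if they are orthogonal. Its rank, possibly infinite, is the supremum of the dimensions of the totally singular subspaces. For a subspace $W$ of $V$ we write $[W]$ for the set of points of $X$ in $W$.

By Tits' classification \cite[Chapter 8]{Tits}, every polar space of finite rank at least $4$ with infinite lines is of this form. (If the form provided there has a radical, factor it out and enlarge $\Lambda$ by the values of $q$ on it.)

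We call $\Delta$ \emph{symplectic} if $\Lambda=\K$. Then $f$ is alternating and $X$ is the point set of $\PG(V)$. If $X$ contains all points of one projective line which is not totally singular, then $\Delta$ is symplectic: for singular $x,y$ with $f(x,y)=1$ we have $q(x+yt)=t+\Lambda$.

\textbf{The little projective group} $-$ For $u$ singular, $v\perp u$ and $a\in q(v)$, the \emph{Eichler transformation}
\[E_{u,v,a}\colon x\mapsto x+vf(u,x)-u\epsilon\big(f(v,x)+af(u,x)\big)\]
is an isometry, that is, it preserves $f$ and $q$. The permutation group $G$ of $X$ generated by these maps is the \emph{little projective group}. We denote by $G_{(W)}$ the subgroup induced by the products of Eichler transformations that fix every vector of $W$. The group $\Aut(\Delta)$ consists of all permutations of $X$ preserving collinearity in both directions.

\textbf{Permutation groups} $-$ For $H\leq\Sym(X)$ and $Z\subseteq X$, we write $H_Z$ for the pointwise stabiliser of $Z$. The group $H$ is \emph{highly transitive} if it is $n$-transitive for all $n$. It is \emph{closed} if it is the automorphism group of a family of relations. The only closed highly transitive group is $\Sym(X)$. We use Jordan's theorem that a primitive group containing a $3$-cycle contains all $3$-cycles \cite[Theorem 3.3A]{DM}. On an infinite set such a group is highly transitive.

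\subsection{Two forms of Witt's theorem}
Suppose that $\Delta$ has rank at least $r$. The following lemmas are standard (cf.\ \cite{HO}); we include proofs because the bounds matter. A \emph{hyperbolic subspace of rank $d$} has a basis of singular vectors $e_1,\ldots,e_d,e'_1,\ldots,e'_d$ with $f(e_i,e'_j)=\delta_{ij}$ and $f(e_i,e_j)=f(e'_i,e'_j)=0$. Recall that $W^\perp$ contains a hyperbolic subspace of rank $r-\dim W$.

\begin{lemma}\label{embed}
Let $W$ be a subspace of $V$, let $U$ be a space with a sesquilinear form $\gamma_U$, and let $\psi\colon W\times U\to\K$ be sesquilinear. If $\dim U+\dim W\leq r$, then there is an isometric embedding $\iota\colon U\to V$ with $\iota U\cap W=0$ and $f(w,\iota u)=\psi(w,u)$ for all $w,u$.

In particular, if $\dim W<r$, then every $\sigma$-linear functional on $W$ equals $f(\cdot,z)$ for some singular vector $z\notin W$.
\end{lemma}
\begin{proof}
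Take a hyperbolic subspace $P\subseteq W^\perp$ of rank $\dim U$. Since $P^\perp$ is nondegenerate and contains $W$, there is a linear map $\iota_0\colon U\to P^\perp$ with $f(w,\iota_0u)=\psi(w,u)$. Put $\gamma'(u,u')=\gamma_U(u,u')-\gamma(\iota_0u,\iota_0u')$. On a basis $(u_i)$ of $U$, define $j\colon U\to P$ by $ju_i=e_i+\sum_le'_l\gamma'(u_l,u_i)$. Then $j$ is injective and pulls $f$ and $q$ back to the forms defined by $\gamma'$. So $\iota=\iota_0+j$ is as required.
\end{proof}

\begin{lemma}\label{witt}
Every isometry between subspaces of $V$ of dimension at most $r-2$ is the restriction of a product of Eichler transformations.
\end{lemma}
\begin{proof}
By induction it suffices to treat the following situation: $\dim W\leq r-3$, the vectors $x,y\notin W$ satisfy $q(x)=q(y)$ and $x-y\perp W$, and we must map $x$ to $y$ while fixing $W$.

Suppose that $x,y$ are independent modulo $W$. Lemma~\ref{embed} gives a singular $u\perp W$ with $f(u,x)=f(u,y)=1$. Put $v=y-x$ and $a=-f(v,x)$. Then $v\perp u$ and $a\in q(v)$, and $E_{u,v,a}$ does the job. If $y\in\<W,x\>$, pass through $x+e$, where $e$ is singular, orthogonal to $\<W,x\>$ and not contained in it.
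\end{proof}

\textbf{Cells} $-$ For a subspace $R$ of codimension at most $1$ in $W$, we call
\[C(W,R)=\{x\in X\setminus[W]\mid W\cap x^\perp=R\}\]
a \emph{cell of $W$}. By the two lemmas, if $\dim W\leq r-3$, then the cells of $W$ are exactly the orbits of $G_{(W)}$ on $X\setminus[W]$.

\section{Statements of the results}\label{statements}
We begin with the one family of exceptions.

\begin{ex}[\textbf{The symplectic case}]\label{sympl}
If $\Delta$ is symplectic, then $G$ is contained in $\PGaL(V)$. This group is closed and $2$-transitive on $X$, but not $3$-transitive. It is also the source of one of the two exceptional cases in \cite{DSVM}.
\end{ex}

\begin{main}\label{main1}
Let $\Delta$ be a polar space of rank at least $12$ over an infinite skew field, with point set $X$ and little projective group $G$. If $G\leq H\leq\Sym(X)$, then one of the following holds.
\begin{itemize}
\item[$(i)$] $H\leq\Aut(\Delta)$.
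\item[$(ii)$] $\Delta$ is symplectic and $H\leq\PGaL(V)$.
\item[$(iii)$] $H$ is highly transitive.
\end{itemize}
\end{main}

Call a relation $\mathcal{R}\subseteq X^m$ \emph{trivial} if membership of a tuple depends only on which of its entries are equal. A highly transitive group preserves only trivial relations, so we obtain the following.

\begin{cor}\label{cor1}
Let $\Delta$ be as in Main Theorem~\ref{main1}, and let $\mathcal{R}$ be any nontrivial $G$-invariant relation on $X$.
\begin{itemize}
\item[$(i)$] If $\Delta$ is not symplectic, then every permutation preserving $\mathcal{R}$ is an automorphism of $\Delta$. Hence $\Aut(\Delta)$ is a maximal closed subgroup of $\Sym(X)$.
\item[$(ii)$] If $\Delta$ is symplectic, then every permutation preserving $\mathcal{R}$ is a collineation of $\PG(V)$.
\end{itemize}
\end{cor}

For example, the projective group of similitudes of a nondegenerate rational quadratic form of Witt index at least $12$, in finitely many variables, is a countable maximal closed group. There is also a consequence for the choice of primitive notions in polar geometry.

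\begin{cor}\label{cor2}
Suppose moreover that $\Delta$ has finite rank and is not symplectic. If a nontrivial relation $\mathcal{R}$ is first-order definable in $(X,\perp)$ without parameters, then $\perp$ is first-order definable in $(X,\mathcal{R})$ without parameters.
\end{cor}
\begin{proof}
A polar space as above is symplectic exactly when $z^\perp$ meets $\{x,y\}^{\perp\perp}=[\<x,y\>]$ for all points $z$ and all non-collinear $x,y$ (use Lemma~\ref{embed}). So an elementary extension of $(X,\perp)$ is again a non-symplectic polar space of the same rank with infinite lines, and $\mathcal{R}$ stays nontrivial in it. By Corollary~\ref{cor1}, every permutation of the extension that preserves $\mathcal{R}$ preserves $\perp$. By Svenonius' theorem \cite[Section 10.5]{Hodges}, this implies definability.
\end{proof}

Our second result shows that some restriction on the rank and on the type is needed.

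\begin{main}\label{main2}
Let $\K$ be a number field, let $r\geq2$, and let $\Omega$ be the set of maximal singular subspaces of the symplectic polar space of rank $r$ over $\K$. For every $m\geq3$ there is a closed subgroup of $\Sym(\Omega)$ which contains $\PSp_{2r}(\K)$ and is $m$-transitive but not $(m+1)$-transitive.
\end{main}

\begin{rem}
For $r=2$, the set $\Omega$ is the point set of a parabolic polar space of rank $2$, with little projective group $\PSp_4(\K)$. So Main Theorem~\ref{main1} is false in rank $2$. The bound $12$ comes from the dimension counts in Section~\ref{small} and is probably not optimal. Main Theorem~\ref{main2} concerns the little projective group, and makes no claim about overgroups of the full automorphism group.
\end{rem}

\section{Sketch of the proof}
The group $G$ has two orbits on ordered pairs of distinct points. So if $H$ is not $2$-transitive, then $H\leq\Aut(\Delta)$.

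\textbf{Convention} $-$ In Sections~\ref{small}--\ref{twins}, $\Delta$ has rank at least $12$, and $H\geq G$ is $n$-transitive but not $(n+1)$-transitive, for some $n\geq2$. We must show that $(ii)$ of Main Theorem~\ref{main1} holds.

Although $H$ need not respect linear spans, we show in Section~\ref{small} that it respects the property ``the $H_Z$-orbit of $z$ stays in the span of $Z$'', provided the spans involved are small. This property defines a pregeometry (Section~\ref{pregeom}). If some $n$-set is not closed in it, we arrive at Example~\ref{sympl}. Otherwise, a rank computation produces \emph{twins}: two points that cannot be told apart by means of $n-1$ given points and any one further point. Replacing the points of an $n$-tuple by twins, one at a time, shows that $H$ is $(n+1)$-transitive after all (Section~\ref{twins}).

Some ingredients have predecessors. Bogomolov and Rovinsky \cite{BR} also argue by induction on the degree of transitivity, and they treat separately the case that the complement of a hyperplane is mapped into a hyperplane. Lemma~\ref{cycle} is a counterpart of that case, and the use of homologies in Lemma~\ref{steiner} is close to an argument of theirs. Property $\mathsf{(RU)}$ in Section~\ref{twins} is a version with parameters of the round-up triples and quadruples of \cite{KVM,DSVM}.

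Main Theorem~\ref{main2} is proved in Section~\ref{lagr}, by a back-and-forth construction of the kind used for generic permutation groups \cite{Dixon}.

\section{Orbits contained in a small subspace}\label{small}
A finite set $Z\subseteq X$ is called \emph{small} if $\dim\<Z\>\leq5$. Its cardinality is not restricted.

\begin{lemma}\label{cycle}
If $h\in H$, $\dim W^*\leq10$ and $\dim W'\leq5$, then $h(X\setminus[W^*])\not\subseteq[W']$.
\end{lemma}
\begin{proof}
Suppose the contrary. Take a hyperbolic subspace of rank $2$ in $W^{*\perp}$. The element $s$ of $G$ induced by $E_{e_1,e_2,0}$ is nontrivial and fixes $[W^*]$ pointwise. Hence the support of $t=hsh^{-1}$ is a nonempty subset of $[W']$.

Let $p$ be in this support and write $W'=p\oplus U$. Apply Lemma~\ref{embed} to $W'$ and $U$ with $\psi=f$. The map which fixes $p$ and equals $\iota$ on $U$ is an isometry, so Lemma~\ref{witt} yields $g\in G$ with $gp=p$ and $gW'\cap W'=p$. The supports of $t$ and $gtg^{-1}$ meet in $p$ only, so their commutator is a $3$-cycle. As $H$ is $2$-transitive, it is then highly transitive, a contradiction.
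\end{proof}

\begin{lemma}\label{merge}
Let $C=C(W,R)$ with $\dim W\leq5$. Suppose that $hC\subseteq[W']$, where $h\in H$ and $\dim W'\leq6$. Then at least one of the following holds.
\begin{itemize}
\item[$(a)$] For every small set $Z$, all points outside $\<Z\>$ lie in a single $H_Z$-orbit.
\item[$(b)$] For every cell $C'$ of $W'$ there is a vector $x$ with $h^{-1}C'\subseteq[\<R,x\>]$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $h^{-1}G_{(W')}h$ fixes $C$ pointwise and is transitive on each $h^{-1}C'$. So if $(b)$ fails, some $H_C$-orbit contains two points $x_0,y_0$ which are linearly independent modulo $R$. We deduce $(a)$.

Let $Z$ be small and put $U=\<Z\>$. For a linear functional $\lambda$ on $U$, let $O_\lambda$ be the $H_Z$-orbit containing the cell $C(U,\ker\lambda)$. We must show that all $O_\lambda$ coincide. Given $\lambda$ and $\mu$, define $\psi$ on $\<W,x_0,y_0\>\times U$ by
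\[\psi(R,\cdot)=0,\qquad\psi(x_0,\cdot)=\lambda,\qquad\psi(y_0,\cdot)=\mu,\]
and as follows. If $R\neq W$, fix $w\in W\setminus R$.
\begin{itemize}
\item If $w\notin\<R,x_0,y_0\>$, put $\psi(w,\cdot)=\mu$ and $(a,b)=(0,1)$.
\item Otherwise $w\in R+x_0a+y_0b$ with $(a,b)\neq(0,0)$. Interchanging $x_0$ and $y_0$ at the outset if necessary, we may assume $b\neq0$.
\end{itemize}
In both cases $\psi(w,\cdot)=a^\sigma\lambda+b^\sigma\mu$. If $R=W$, just put $(a,b)=(0,1)$. Call $(\lambda,\mu)$ \emph{admissible} if $a^\sigma\lambda+b^\sigma\mu$ vanishes on no point of $Z$.

Let $(\lambda,\mu)$ be admissible. As $5+7\leq12$, Lemmas~\ref{embed} and~\ref{witt} give $g\in G$ inducing an embedding $\iota$ of $U$ associated with $\psi$. The points of $gZ$ lie outside $W$, are orthogonal to $R$, and are not orthogonal to $w$ if $R\neq W$. So $gZ\subseteq C$, and $g^{-1}H_Cg\leq H_Z$. Moreover $g^{-1}x_0\in C(U,\ker\lambda)$ and $g^{-1}y_0\in C(U,\ker\mu)$. Hence $O_\lambda=O_\mu$.

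Finally, given $\lambda$ and $\lambda'$, the pairs $(\lambda,\mu)$ and $(\lambda',\mu)$ are both admissible as soon as $\mu$ avoids finitely many affine hyperplanes. Since $\K$ is infinite, such a $\mu$ exists, and $O_\lambda=O_{\lambda'}$.
\end{proof}

\begin{prop}\label{invariance}
Let $h\in H$ and suppose that $Z$ and $hZ$ are both small. Then an $H_Z$-orbit $O$ is contained in $\<Z\>$ if and only if $hO$ is contained in $\<hZ\>$.
\end{prop}
\begin{proof}
Put $W=\<Z\>$ and $W'=\<hZ\>$. By symmetry, suppose for a contradiction that $hO\subseteq[W']$ and $O\not\subseteq[W]$. As $G_{(W)}\leq H_Z$, the orbit $O$ contains a cell $C(W,R)$. Statement $(a)$ of Lemma~\ref{merge} is false, since it would give $X\setminus[W]\subseteq O$, contradicting Lemma~\ref{cycle}. So $(b)$ holds whenever the hypothesis of that lemma is satisfied. We use this twice.

Choose hyperplanes $R'_1,\ldots,R'_d$ of $W'$ with intersection $0$, where $d=\dim W'\leq5$. By $(b)$, there are vectors $x_i$ such that $h^{-1}$ maps $C(W',R'_i)$ into $W_i=\<R,x_i\>$. As $\dim W_i\leq6$, Lemma~\ref{merge} also applies to $h^{-1}$, the cell $C(W',R'_i)$ and the subspace $W_i$. It shows that $h$ maps each cell of $W_i$ into a subspace of the form $\<R'_i,v\>$.

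Let $W^*=W_1+\cdots+W_d$, so that $\dim W^*\leq10$. By Lemma~\ref{cycle}, there is a point $y\notin W^*$ with $hy\notin W'$. By Lemma~\ref{embed}, there is a point $y'\notin\<W^*,y\>$ with $W^*\cap y'^\perp=W^*\cap y^\perp$. For each $i$, the points $y$ and $y'$ lie in the same cell of $W_i$. Since $hy\notin R'_i$, we get $hy'\in\<R'_i,hy\>$. But $hy\notin W'$ and $\bigcap R'_i=0$, so these subspaces intersect in the point $hy$. Hence $y'=y$, a contradiction.
\end{proof}

\section{A pregeometry}\label{pregeom}
\begin{definition}
For a small set $Z$, the \emph{closure} $\cl(Z)$ is the union of the $H_Z$-orbits contained in $\<Z\>$.
\end{definition}

We write $\cl(Z,x)$ for $\cl(Z\cup\{x\})$, and so on. Clearly $\cl$ is monotone and $Z\subseteq\cl(Z)\subseteq[\<Z\>]$. Proposition~\ref{invariance} says that
\begin{equation}\label{equiv}
h\,\cl(Z)=\cl(hZ)\quad\text{whenever $h\in H$ and $Z$, $hZ$ are both small.}
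\end{equation}

\begin{lemma}\label{exchange}
Let $Z$ be small.
\begin{itemize}
\item[$(i)$] If $Z'\subseteq\cl(Z)$ is finite, then $\cl(Z\cup Z')=\cl(Z)$.
\item[$(ii)$] If $\dim\<Z\>\leq4$ and $z\in\cl(Z,x)\setminus\cl(Z)$, then $x\in\cl(Z,z)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Let $z\in\cl(Z\cup Z')$ and $h\in H_Z$. Then $hZ'\subseteq\<Z\>$, so $hz\in\cl(Z\cup hZ')\subseteq\<Z\>$ by (\ref{equiv}).

$(ii)$ The set $Z$ together with any one point is small. So by (\ref{equiv}) we may apply elements of $H_Z$ to the pair $(x,z)$. Since $z\notin\cl(Z)$, we can arrange that $z\notin\<Z\>$. If $x\notin\cl(Z,z)$, we can then also arrange that $x\notin\<Z,z\>$. This contradicts $z\in\cl(Z,x)\subseteq\<Z,x\>$.
\end{proof}

Thus, for each subspace $U$ of dimension at most $4$, the operator $\cl$ defines a pregeometry (a finitary matroid) on $[U]$. The words \emph{independent} and \emph{rank} refer to it; we say \emph{linearly independent} for the usual notion.

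By $n$-transitivity, a small set with fewer than $n$ points is closed. By (\ref{equiv}), either all small $n$-sets are closed or none is. We first deal with the second possibility.

\begin{lemma}\label{steiner}
If the small $n$-sets are not closed, then $n=2$.
\end{lemma}
\begin{proof}
Suppose $n\geq3$. Let $\pi=L\oplus y$ be a singular plane, where $L$ is a line, and let $B$ consist of $n-1$ points of $L$. Take $z\in\cl(B,y)$ outside $B\cup\{y\}$. As $z\notin\cl(B)$, exchange gives $y\in\<B,z\>$, so $z\notin L$. Write $z=y+\ell$ with $0\neq\ell\in L$.

For each $t\in\K^\times$, Lemma~\ref{witt} gives an element of $G_{(L)}$ which maps the vector $y$ to $yt$. These elements stabilise $\cl(B,y)$. So $\cl(B,y)$ contains all points of the line $N=\<y,\ell\>$, except possibly $\ell$. Any $n$ of these points are independent, and $\cl(B,y)$ has rank $n$. Their closure therefore contains $B$. But it lies in $N$, which meets $L$ in a single point, whereas $|B|\geq2$.
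\end{proof}

\begin{prop}\label{projective}
If the small $n$-sets are not closed, then $\Delta$ is symplectic and $H\leq\PGaL(V)$.
\end{prop}
\begin{proof}
We have $n=2$. Call the sets $\cl(x,y)$, $x\neq y$, \emph{blocks}. A block has at least three points, lies on a line of $\PG(V)$, and is determined by any two of its points. By (\ref{equiv}), $H$ permutes the blocks transitively. If $x\perp y$, then the stabiliser of $x$ and $y$ in $G$ is transitive on the other points of $\<x,y\>$. So the singular lines are blocks. Call a block \emph{full} if it is an entire line of $\PG(V)$, and fix $h\in H$.

\textit{Claim 1: Some singular line has a full image under $h$.} Let $\ell$ be a singular line, and let $w\in X$ be orthogonal to $\<h\ell\>$ and not in it. The point $h^{-1}w$ is collinear with a point $x$ of $\ell$. The line joining them is mapped to the block through $w$ and $hx$, which is a singular line.

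\textit{Claim 2: If $\ell,m$ are lines of a singular plane and $h\ell$ is full, then $hm$ is full.} Take a point $p$ of the plane outside $\ell\cup m$. The blocks joining $hp$ to points of $h\ell$ are the same as those joining $hp$ to points of $hm$. Hence $hm$ lies in the projective plane $\<hp,h\ell\>$. Also $hp\notin\<hm\>$, since otherwise these blocks would all lie on $\<hm\>$, giving $h\ell=\<hm\>\ni hp$. Now any point $v$ of the projective line $\<hm\>$ lies on a projective line joining $hp$ to a point $u$ of $h\ell$. The block through $hp$ and $u$ meets $hm$, and it can only do so in $v$. So $v\in hm$.

Any two singular lines are connected by a sequence of singular lines in which consecutive ones lie in a singular plane. By the two claims, $h$ maps every singular line to a full block. So all blocks are full. In particular $X$ contains a non-singular projective line, hence $\Delta$ is symplectic, and $H$ preserves the lines of $\PG(V)$.
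\end{proof}

\section{Twins}\label{twins}
It remains to obtain a contradiction from the following assumption.

\textbf{Convention} $-$ In this section, every small $n$-set is closed.

\begin{definition}
Let $B\subseteq X$ have $n-1$ points. Two distinct points $x,x'\notin B$ are \emph{twins over $B$} if, for every point $z\notin B\cup\{x,x'\}$, some element of $H_{B\cup\{z\}}$ maps $x$ to $x'$.
\end{definition}

This notion is invariant under $H$.

\subsection{Existence of twins}
Fix a totally singular subspace $L\oplus M$, with $L$ and $M$ lines. Let $B$ consist of $n-1$ points of $L$ and put $W=\<B\>$. For distinct points $x,z\notin B$, let the \emph{colour} $c(x,z)$ be the $H_B$-orbit of the pair $(x,z)$. Lemma~\ref{witt} has the following two consequences.
\begin{itemize}
\item[$\mathsf{(F1)}$] If singular vectors $z,z'\notin\<W,x\>$ induce the same functional on $\<W,x\>$, then $c(x,z)=c(x,z')$.
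\item[$\mathsf{(F2)}$] If $x\in[M]$ and $z\notin\<W,x\>$, then $c(x,z)$ depends only on $R=W\cap z^\perp$ and on whether $x\perp z$. We denote it by $\alpha_R$ if $x\perp z$ and by $\beta_R$ otherwise.
\end{itemize}
For $\mathsf{(F2)}$, scale $z$ so as to normalise its functional on $W$, and then scale $x\in W^\perp$ so that $f(x,z)\in\{0,1\}$.

The set $M'=[M]$ has the following round-up property. Hence so does $M'=h[M]$ for every $h\in H_B$.
\begin{itemize}
\item[$\mathsf{(RU)}$] For every $z\in X\setminus B$ there is $x_0\in M'$ such that $c(x,z)$ is defined and is the same for all $x\in M'\setminus\{x_0\}$.
\end{itemize}
Indeed, if $z\in W$, use that $[M]$ lies in one cell of $W$. If $z\in(W+M)\setminus W$, then $z\in\<W,x_0\>$ for a unique $x_0\in[M]$, and $\mathsf{(F2)}$ applies to the other points. If $z\notin W+M$, then $z$ is orthogonal to one or to all points of $M$, and again $\mathsf{(F2)}$ applies.

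\begin{lemma}\label{nodeviation}
We have $\alpha_R=\beta_R$ for every $R$.
\end{lemma}
\begin{proof}
We work in the pregeometry on $[W+M]$. Any $n+1$ points of $M$ are independent, since $n$-sets are closed. A point of $B$ is not in the closure of $[M]$, since it is not on $M$. So $B\cup[M]$ has rank at least $n+2$. As $B$ has rank $n-1$, the rank $\rho$ of $[M]$ over $B$ is at least $3$.

Suppose for a contradiction that $\alpha=\alpha_R$ and $\beta=\beta_R$ are distinct.

\textbf{Case 1: $\rho\geq4$.} Take $x_1,\ldots,x_4\in[M]$ independent over $B$. Fixing $B,x_1,x_2$, we can move $x_3$ to a point $w_3\notin W+M$. By (\ref{equiv}), the image of $x_4$ is not in $\cl(B,x_1,x_2,w_3)$. Fixing $w_3$ as well, we can move it to a point $w_4\notin\<W,M,w_3\>$. So some $M'=h[M]$, with $h\in H_B$, contains points $x_1,x_2,w_3,w_4$ that are linearly independent modulo $W$.

By Lemma~\ref{embed}, choose three singular vectors $z$ outside $\<W,M,w_3,w_4\>$ which induce the same functional on $W$, with kernel $R$, and are orthogonal to $w_3$ and $w_4$. We can do this such that $(f(x_1,z),f(x_2,z))$ equals $(0,0)$, $(1,1)$ and $(0,1)$, respectively. By $\mathsf{(F1)}$ and $\mathsf{(F2)}$, the colours of $x_1,x_2,w_3,w_4$ with respect to these three points are
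\[(\alpha,\alpha,\kappa,\kappa'),\qquad(\beta,\beta,\kappa,\kappa'),\qquad(\alpha,\beta,\kappa,\kappa')\]
for certain $\kappa,\kappa'$. By $\mathsf{(RU)}$, each list has three equal entries. The third list forces $\kappa=\kappa'\in\{\alpha,\beta\}$, and then one of the other two violates $\mathsf{(RU)}$.

\textbf{Case 2: $\rho=3$.} By Lemma~\ref{witt}, the stabiliser of $M$ in $G_{(W)}$ is $3$-transitive on $[M]$. So any three distinct points $x_1,x_2,x_3$ of $M$ are independent over $B$, and $[M]\subseteq\cl(B,x_1,x_2,x_3)$. Fix such points, and take $h\in H$ fixing $B,x_1,x_2$ with $hx_3\notin W+M$. Put $M'=h[M]$ and $U=\<W,M,hx_3\>$. Then $\dim U\leq5$, and $M'\subseteq U$ by (\ref{equiv}).

Let $u_1,u_2,u_3$ be any three distinct points of $M'$. Together with $B$ they form a small set. So $M'\subseteq\<W,u_1,u_2,u_3\>$ by (\ref{equiv}), and this span equals $U$. Hence any three points of $M'$ are linearly independent modulo $W$.

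Choose a singular vector $z\notin U$ with $W\cap z^\perp=R$ and $z\perp M$. Then $c(x_1,z)=c(x_2,z)=\alpha$. By $\mathsf{(RU)}$, there are two further points $w_1,w_2\in M'$ with $c(w_i,z)=\alpha$. Let $\delta$ be a $\sigma$-linear functional on $U$ with kernel $\<W,w_1,w_2\>$. It vanishes on neither $x_1$ nor $x_2$. Choose a singular vector $z'\notin U$ with $f(\cdot,z')=f(\cdot,z)+\delta$ on $U$. Then $c(w_1,z')=c(w_2,z')=\alpha$ by $\mathsf{(F1)}$, and $c(x_1,z')=c(x_2,z')=\beta$ by $\mathsf{(F2)}$. This contradicts $\mathsf{(RU)}$.
\end{proof}

\begin{prop}\label{existtwins}
Any two distinct points $y,y'$ of $M$ are twins over $B$.
\end{prop}
\begin{proof}
Let $D$ be the set of points $z\notin B\cup\{y,y'\}$ with $c(y,z)\neq c(y',z)$. By Lemma~\ref{nodeviation}, $D\subseteq\<W,y\>\cup\<W,y'\>$. Since $D$ is invariant under the stabiliser of $B,y,y'$ in $H$, it follows that $D\subseteq\cl(B,y,y')$.

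Suppose that $z\in D$, say with $z\in\<W,y\>$. The $n$-set $B\cup\{y\}$ is closed, so $z\notin\cl(B,y)$. Exchange gives $y'\in\cl(B,y,z)\subseteq\<W,y\>$, which is false. So $D$ is empty.
\end{proof}

\subsection{End of the proof of Main Theorem~\ref{main1}}
Let $A=\{a_1,\ldots,a_n\}$ consist of $n$ points of $L$, and let $P_i$ be the set of twins of $a_i$ over $A\setminus\{a_i\}$. By Proposition~\ref{existtwins} and $n$-transitivity, $P_i$ is nonempty. It is $H_A$-invariant and disjoint from $A=\cl(A)$, so it is not contained in $L$. Hence \emph{each $P_i$ contains a cell of $L$}. We write $\sim$ for lying in the same $H$-orbit of tuples.

\begin{lemma}\label{box}
Let $y_i\in P_i$ be pairwise distinct. For $0\leq i\leq n$ and every point $z\notin A\cup\{y_1,\ldots,y_i\}$ we have
\[(a_1,\ldots,a_n,z)\sim(y_1,\ldots,y_i,a_{i+1},\ldots,a_n,z).\]
\end{lemma}
\begin{proof}
We use induction on $i$. Apply the statement for $i<n$ to $z=y_{i+1}$. Since being twins is $H$-invariant, $a_{i+1}$ and $y_{i+1}$ are twins over $\{y_1,\ldots,y_i,a_{i+2},\ldots,a_n\}$. So for every $z\notin A\cup\{y_1,\ldots,y_{i+1}\}$ we may replace $a_{i+1}$ by $y_{i+1}$ on the right-hand side.
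\end{proof}

Now let $z,z'$ be any two points outside $L$. We show that they lie in the same $H_A$-orbit. Replacing $z'$ by another point of its cell, we may assume that $z,z'$ are linearly independent modulo $L$.

By Lemma~\ref{embed}, there is a totally singular $4$-space $U$, orthogonal to $z$ and $z'$ and meeting $\<L,z,z'\>$ trivially, whose vectors induce all $\sigma$-linear functionals on $L$. As $\dim(U\cap L^\perp)=2$, every cell of $L$ has infinitely many points in $U$. So we can choose pairwise distinct $y_i\in P_i\cap[U]$. The points $z$ and $z'$ both lie in the cell $C(U,U)$, so an element of $G_{(U)}$ maps $z$ to $z'$. With Lemma~\ref{box},
\[(a_1,\ldots,a_n,z)\sim(y_1,\ldots,y_n,z)\sim(y_1,\ldots,y_n,z')\sim(a_1,\ldots,a_n,z').\]

Thus $X\setminus[L]$ lies in one $H_A$-orbit. Since $A$ is closed, every $H_A$-orbit outside $A$ meets $X\setminus[L]$. So $H_A$ is transitive on $X\setminus A$, and $H$ is $(n+1)$-transitive, a contradiction. The small $n$-sets are therefore not closed, and Proposition~\ref{projective} completes the proof of Main Theorem~\ref{main1}.\hfill$\blacksquare$

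\section{Maximal singular subspaces}\label{lagr}
In this section $\K$ is a number field, $\omega$ is the standard alternating form on $\K^r\oplus\K^r$, the set $\Omega$ consists of the Lagrangian subspaces, and $G=\PSp_{2r}(\K)$.

\textbf{An invariant of triples} $-$ For distinct $a,b,c\in\Omega$, consider the quadratic form $\omega(u,v)$ on
\[\{(u,v,w)\in a\times b\times c\mid u+v+w=0\}.\]
This is the form underlying the Maslov index. Let $d(a,b,c)\in\K^\times/\pm\K^{\times2}$ be the determinant of its nondegenerate quotient (equal to $1$ if that quotient is zero). Permuting $a,b,c$ changes the form only by a sign. So $d$ is a $G$-invariant of unordered triples.

\begin{lemma}\label{generic}
For every finite $D\subseteq\Omega$ there is $x\in\Omega\setminus D$ with the following property. If $x\in T\subseteq D\cup\{x\}$, $|T|\geq4$, and $g\in G$ maps $T$ into $D\cup\{x\}$, then $g$ fixes $T$ pointwise.
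\end{lemma}
\begin{proof}
Some Lagrangian is transversal to all members of $D$. So we may choose coordinates in which each $a\in D$ is the graph of a symmetric matrix $S_a$. Let $x$ be the graph of a symmetric matrix $S$ for which all $p_a(S)=\det(S-S_a)$ are nonzero. Then $x\notin D$.

Let $a\neq b$ in $D$, and put $N=S_a-S_b$ and $Q=S-S_b$. For $u=(\xi,S_a\xi)$ and $v=(\eta,S_b\eta)$, the condition $u+v\in x$ reads $\eta=-Q^{-1}(Q-N)\xi$. Hence the form attached to $(a,b,x)$ has matrix $N-NQ^{-1}N$, up to sign. After a base change not depending on $S$, we have $N=\mathrm{diag}(N_1,0)$ with $N_1$ invertible. The matrix of the form is then zero outside the upper left block, and this block has determinant
\[\det N_1\cdot\det(I-Q^{-1}N)=\det N_1\cdot p_a(S)/p_b(S).\]
So $d(a,b,x)=k_{ab}\,p_a(S)p_b(S)$, with $k_{ab}$ independent of $S$.

Let $\Gamma$ be the finite subgroup of $\K^\times/\pm\K^{\times2}$ generated by the $k_{ab}$ and the invariants of all triples in $D$. The $p_a$ are irreducible and pairwise non-proportional polynomials in the entries of $S$. So no constant multiple of a nonempty product of distinct $p_a$ is a square. By Hilbert's irreducibility theorem \cite[Chapter 13]{FJ}, we can choose $S$ such that the values $p_a(S)$ are nonzero and independent modulo $\Gamma$.

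For this choice, the triples in $D$ have trivial invariant modulo $\Gamma$, whereas the triples $\{a,b,x\}$ have nontrivial and pairwise distinct invariants. Hence $g$ stabilises each triple in $T$ that contains $x$. As $|T|\geq4$, it fixes $T$ pointwise.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
By a \emph{tuple} we mean an $(m+1)$-tuple of distinct elements of $\Omega$. Fix tuples $\tau_0,\tau_1$ in different $G$-orbits; for instance, let only one of them start with a transversal pair.

We construct permutations $t_1,t_2,\ldots$ of the countable set $\Omega$ as unions of finite partial bijections, finitely many of which are present at each stage. At each stage, consider the graph whose vertices are the $G$-orbits of tuples, with an edge between $G\tau$ and $Gt_i\tau$ for every tuple $\tau$ in the domain of $t_i$. We keep $G\tau_0$ and $G\tau_1$ in different connected components. There are two kinds of steps.

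\begin{itemize}
\item \textit{Introducing a new $t_i$.} We let it be a prescribed bijection between two $m$-sets. This creates no edges.
\item \textit{Extending $t=t_i^{\pm1}$ to an element $p$ outside its domain.} Let $D$ consist of $p$, the entries of $\tau_0$ and $\tau_1$, and all present domains and ranges. Put $tp=x$, with $x$ as in Lemma~\ref{generic}. A new edge joins $G\tau$ to $Gt\tau$, where $\tau$ has its entries in $D$ and $x$ occurs in $t\tau$. By the lemma, $t\tau$ is the only tuple in its $G$-orbit with all entries in $D\cup\{x\}$. So the vertex $Gt\tau$ differs from $G\tau_0$ and $G\tau_1$ and lies on no other edge, old or new. Thus $G\tau_0$ and $G\tau_1$ remain in different components.
\end{itemize}

In countably many steps we can ensure that every $t_i$ is a permutation of $\Omega$ and that every bijection between two $m$-sets extends to some $t_i$. The group $\<G,t_1,t_2,\ldots\>$ is then $m$-transitive, and its orbits on tuples correspond to the components of the limit graph. So $\tau_0$ and $\tau_1$ lie in different orbits. The closure of this group has the same orbits on tuples, and is as required.
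\end{proof}

\end{document}
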